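\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{times}

\title{Triple products of universally measurable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\inv}{^{-1}}
\newcommand{\del}{\;\big|\;}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{int}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\begin{abstract}
It is shown that, for any universally measurable subset $A$ of a Polish group, the points of $A$ that are not interior to $AA\inv A$ form a right Haar null set. A version for countable covers is also proved. In particular, if $A$ is symmetric and countably many left translates of $A$ cover the group, then $A^3$ has non-empty interior and $A^4$ is a neighbourhood of the identity. This provides a uniform exponent in a theorem of C. Rosendal and a short proof that universally measurable homomorphisms between Polish groups are continuous. The number of factors is optimal, outright for sets that are not Haar null and under the continuum hypothesis for covers.
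\end{abstract}

\maketitle

This paper originates in a question left open by C. Rosendal in \cite{countable}, namely, whether a bounded number of multiplications suffices to turn any large, universally measurable subset of a Polish group into a neighbourhood of the identity. Let us first settle the terminology. A topological group is {\em Polish} if it is separable and completely metrisable. A subset $A$ of a Polish group $G$ is {\em universally measurable} if it belongs to the domain of the completion of every Borel probability measure on $G$, and a map defined on $G$ is {\em universally measurable} if preimages of open sets are. A universally measurable set $A$ is {\em right Haar null} if some Borel probability measure $\mu$ on $G$ satisfies $\mu(Az)=0$ for all $z\in G$. Left Haar null sets are defined in the same way using the translates $zA$. Finally, $A$ is {\em symmetric} if $A=A\inv$.

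By the theorem of H. Steinhaus and A. Weil, $AA\inv$ is a neighbourhood of $1$ whenever $A$ has positive Haar measure in a locally compact group. J.P.R. Christensen \cite{christensen2} extended this to universally measurable sets that are not Haar null in Abelian Polish groups, and S. Solecki \cite{amenable} to sets that are not right Haar null in groups that are {\em amenable at $1$}. Solecki also showed that the conclusion can fail in the presence of suitably embedded free subgroups. For arbitrary Polish groups, two substitutes are known. First, P. Dodos \cite{dodos} proved that, if $A$ is {\em analytic} and not right Haar null, then $AA\inv AA\inv$ is a neighbourhood of $1$. His argument applies Pettis' Theorem to $AA\inv$ and therefore needs this set to have the Baire property, which universal measurability of $A$ does not guarantee. Secondly, Christensen \cite{christensen1} (see \cite[Theorem 5]{countable}) proved that any countable cover of $G$ by universally measurable sets has a member $A$ for which a finite union of conjugates of $AA\inv$ is a neighbourhood of $1$.

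Starting from the latter result, Rosendal \cite{countable} showed that a universally measurable subgroup of a Polish group is open unless it has a perfect set of distinct cosets. He deduced that, if $A\ni 1$ is universally measurable and symmetric and countably many left translates of $A$ cover $G$, then $A^k$ is a neighbourhood of $1$ for some $k$ {\em depending on $A$}. He also pointed out that a $k$ depending only on $G$ would solve Christensen's problem on the continuity of universally measurable homomorphisms between Polish groups. Rosendal \cite{pi} later solved that problem by another route (see also \cite{aspects}), and T. Banakh \cite{banakh} extended the solution to \v Cech-complete domains and arbitrary range groups. The argument of \cite{pi} analyses a closed subgroup of the range that measures the discontinuity of the homomorphism, so it concerns homomorphisms rather than individual sets. As far as we know, the existence of a uniform $k$ has remained open.

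We shall show that $k=4$ works in every Polish group and that this cannot be improved. In fact, three factors already produce interior points, and they do so at almost every point of the set.

\begin{thm}\label{main}
Let $A$ be a universally measurable subset of a Polish group $G$. Then
$$
A\setminus \Int(AA\inv A)
$$
is right Haar null. By consequence, if $A$ is not right Haar null, then $AA\inv A$ is a neighbourhood of some point of $A$ and $AA\inv AA\inv$ is a neighbourhood of $1$.
\end{thm}

This extends Dodos' conclusion from analytic to universally measurable sets, while the statement about three factors seems to be new even for closed sets. The right Haar null sets need not form an ideal \cite{amenable}, so the corresponding result for covers requires a separate statement.

\begin{thm}\label{cover}
Suppose a Polish group $G$ is covered by universally measurable sets $A_0,A_1,\ldots$. Then, for some $n$, the set $A_nA_n\inv A_n$ is a neighbourhood of a point of $A_n$, and so both $(A_nA_n\inv)^2$ and $(A_n\inv A_n)^2$ are neighbourhoods of $1$.

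In particular, if $A$ is universally measurable and symmetric and countably many left translates of $A$ cover $G$, then $A^3$ has non-empty interior and $A^4$ is a neighbourhood of $1$.
\end{thm}

Our last theorem shows that no factor can be spared. Part (1) sharpens, in one particular group, the failure of the Steinhaus property found by Solecki \cite{amenable}. Part (2) uses a {\em medial limit}, that is, a finitely additive probability measure on the power set of $\N$ that vanishes on finite sets and is universally measurable as a function on $2^\N$. By a theorem of Christensen and G. Mokobodzki, medial limits exist under the continuum hypothesis (see \cite{meyer}).

\begin{thm}\label{sharp}
Let $\Gamma$ be the discrete free group of countably infinite rank and let $H$ be the Polish group $\Gamma^\N\times \Z$.
\begin{enumerate}
\item There is a closed, symmetric set $S\subseteq H$, containing the identity and neither left nor right Haar null, such that $S^2$ has empty interior and $S^3$ is not a neighbourhood of the identity.
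\item If there is a medial limit, then there is a universally measurable, symmetric set $T\subseteq H$, containing the identity and covering $H$ by countably many left translates, such that $T^2$ has empty interior and $T^3$ is not a neighbourhood of the identity.
\end{enumerate}
\end{thm}

We begin with two lemmas in which measurability plays no role. Let us call a subset $E$ of a topological group $G$ {\em thin} if
$$
E\cap \Int(EE\inv E)=\emptyset.
$$
Thus, $A\setminus \Int(AA\inv A)$ is thin for every $A\subseteq G$. Also, since
$$
(gEz)(gEz)\inv (gEz)=g\,EE\inv E\,z,
$$
all left and right translates of a thin set are thin. For a finitely supported probability measure $\sigma$ on $G$ and any $E\subseteq G$, we put
$$
\|\sigma\|_E=\max_{z\in G}\sigma(Ez).
$$
The maximum exists because $\sigma$ takes only finitely many values. Quantities of this type were studied by Solecki \cite{size} and Banakh \cite{densities}. As usual, $\delta_g$ is the point mass at $g$ and $\sigma*\rho$ is the distribution of $sr$, where $s$ and $r$ are independent with distributions $\sigma$ and $\rho$. If $\rho$ is also finitely supported, then $(\sigma*\rho)(Ez)=\sum_r\rho(\{r\})\,\sigma(Ezr\inv)$, whence
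\begin{equation}\label{monotone}
\|\sigma*\rho\|_E\leqslant \|\sigma\|_E.
\end{equation}
The next lemma is the key observation. It says that, for thin $E$, a suitable convolution {\em on the right} brings $\|\sigma\|_E$ down to $2/3$. By (\ref{monotone}), this does not undo anything already achieved for other sets.

\begin{lemma}\label{step}
Suppose $E$ is a thin subset of a topological group $G$, $\sigma$ is a probability measure with finite support $S$, and $W$ is a neighbourhood of $1$. Then there is $e\in S\inv W$ such that the measure
$$
\sigma'=\sigma*\big(\tfrac12\delta_1+\tfrac12\,\delta_e*\sigma\big)=\tfrac12\,\sigma+\tfrac12\,\sigma*\delta_e*\sigma
$$
satisfies $\|\sigma'\|_E\leqslant 2/3$.
\end{lemma}

\begin{proof}
We may assume that $E\neq\emptyset$, so that $\|\sigma\|_E>0$. Replacing $E$ by a right translate changes neither the hypothesis nor the conclusion, so we may also assume that $\sigma(E)=\|\sigma\|_E$. Pick $s_0\in S\cap E$. Since $E$ is thin, the neighbourhood $W\inv s_0$ of $s_0$ contains some $d\notin EE\inv E$. Set $e=d\inv\in s_0\inv W$.

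Now fix $z\in G$ and let $s$ and $t$ be independent random elements with distribution $\sigma$. The three events
$$
t\in Ez,\qquad set\in Ez,\qquad s\in E
$$
cannot occur simultaneously, for then
$$
d=e\inv=t\,(set)\inv s\in (Ez)(Ez)\inv E=EE\inv E.
$$
So their probabilities add up to at most $2$. The first two add up to $2\sigma'(Ez)$, while the third is $\|\sigma\|_E$, which is at least $\sigma'(Ez)$ by (\ref{monotone}). Therefore, $3\sigma'(Ez)\leqslant 2$.
\end{proof}

\begin{lemma}\label{finite}
Suppose $E_1,\ldots,E_N$ are thin subsets of a topological group $G$ and $V$ is a neighbourhood of $1$. Then there is a probability measure $\nu$, supported on a finite subset of $V$, such that $\|\nu\|_{E_i}\leqslant 2/3$ for $i=1,\ldots,N$.
\end{lemma}

\begin{proof}
Let $k_0=0$ and $k_i=3k_{i-1}+1$, and choose a symmetric neighbourhood $W$ of $1$ with $W^{k_N}\subseteq V$. Starting from $\sigma_0=\delta_1$, let $\sigma_i$ be the measure obtained by applying Lemma \ref{step} to $E_i$, $\sigma_{i-1}$ and $W$. If $S$ is the support of $\sigma_{i-1}$, then the support of $\sigma_i$ is contained in $S\cup SS\inv WS$. So, by induction, $\sigma_i$ is supported in $W^{k_i}$, and $\nu=\sigma_N$ is supported in $V$. Moreover, for every $i$, we can write $\nu=\sigma_i*\rho$ for a finitely supported probability measure $\rho$, whereby $\|\nu\|_{E_i}\leqslant \|\sigma_i\|_{E_i}\leqslant 2/3$ by (\ref{monotone}).
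\end{proof}

To pass from $2/3$ to $0$, we use Christensen's method \cite{christensen1,christensen2} of testing a set against a rapidly convergent random product.

\begin{thm}\label{inner}
Suppose $E_0,E_1,\ldots$ are arbitrary thin subsets of a completely metrisable group $G$. Then there is a compactly supported Borel probability measure $\mu$ on $G$ such that $\mu(K)=0$ whenever $m\in \N$, $z\in G$ and $K\subseteq E_mz$ is compact.
\end{thm}

\begin{proof}
Fix a compatible complete metric $\varrho$ on $G$. We define probability measures $\nu_n$ with finite supports $S_n$ by induction. Given $\nu_0,\ldots,\nu_{n-1}$, put $F_n=S_0S_1\cdots S_{n-1}$, where $F_0=\{1\}$. As $F_n$ is finite, there is a neighbourhood $V_n$ of $1$ such that
$$
\varrho(hv,h)<2^{-n}\quad\textrm{for all $h\in F_n$ and $v\in V_n$}.
$$
Applying Lemma \ref{finite} to the finitely many thin sets $h\inv E_m$, where $h\in F_n$ and $m\leqslant n$, we obtain $\nu_n$ with $S_n\subseteq V_n$ and
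\begin{equation}\label{bound}
\nu_n(h\inv E_mz)\leqslant 2/3\quad\textrm{for all $h\in F_n$, $m\leqslant n$ and $z\in G$}.
\end{equation}

Equip the compact space $\Omega=\prod_nS_n$ with the product $\lambda$ of the measures $\nu_n$. By the choice of the $V_n$, the limit
$$
\phi(x)=\lim_{n\to\infty}x_0x_1\cdots x_n
$$
exists uniformly for $x\in\Omega$, and so defines a continuous map $\phi\colon \Omega\to G$. Let $\mu$ be the image of $\lambda$ under $\phi$.

Assume towards a contradiction that $K\subseteq E_mz$ is compact and $\mu(K)>0$. By the Lebesgue density theorem for product measures, i.e., L\'evy's zero--one law, there are $n\geqslant m$ and $s_0\in S_0,\ldots,s_{n-1}\in S_{n-1}$ such that $\phi\inv(K)$ has relative measure greater than $2/3$ in the cylinder determined by $s_0,\ldots,s_{n-1}$. Fubini's Theorem then provides $s_k\in S_k$, for all $k>n$, such that
$$
\nu_n\big(\{s\in S_n\del \phi(s_0,\ldots,s_{n-1},s,s_{n+1},s_{n+2},\ldots)\in K\}\big)>2/3.
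$$
Let $h=s_0\cdots s_{n-1}\in F_n$ and $t=\lim_ks_{n+1}\cdots s_k$. This limit exists, since the sequence is a left translate of a convergent one. Then
$$
\phi(s_0,\ldots,s_{n-1},s,s_{n+1},s_{n+2},\ldots)=hst
$$
for all $s\in S_n$. It follows that $\nu_n(h\inv E_mzt\inv)\geqslant \nu_n(h\inv Kt\inv)>2/3$, contradicting (\ref{bound}).
\end{proof}

We are now ready to prove Theorems \ref{main} and \ref{cover}.

\begin{proof}[Proof of Theorem \ref{main}]
The set $E=A\setminus \Int(AA\inv A)$ is thin and universally measurable. Let $\mu$ be given by Theorem \ref{inner} with $E_m=E$ for all $m$. Every translate $Ez$ is $\mu$-measurable and all its compact subsets are $\mu$-null, so $\mu(Ez)=0$ by inner regularity. Hence $E$ is right Haar null. If $A$ is not right Haar null, then $A\neq E$, which means that $AA\inv A$ is a neighbourhood of some $a\in A$. In that case, $AA\inv Aa\inv\subseteq AA\inv AA\inv$ is a neighbourhood of $1$.
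\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
If all the $A_n$ were thin, then Theorem \ref{inner} and inner regularity would give a probability measure on $G$ that vanishes on every $A_n$, which is absurd. So, for some $n$, the set $A_nA_n\inv A_n$ is a neighbourhood of some $a\in A_n$. Multiplying by $a\inv$ on the right or on the left, we see that $(A_nA_n\inv)^2$ and $(A_n\inv A_n)^2$ are neighbourhoods of $1$.

If $G=\bigcup_ng_nA$ with $A$ universally measurable and symmetric, then some $g_nA$ is not thin, and so neither is $A$. Thus $A^3$ is a neighbourhood of some $a\in A$, and $A^4\supseteq A^3a\inv$ is a neighbourhood of $1$.
\end{proof}

Let us record two consequences. A set $A\subseteq G$ is said to have a {\em perfect set of disjoint left translates} if the sets $xA$ are pairwise disjoint as $x$ ranges over some non-empty perfect subset of $G$. By \cite[Lemma 4]{countable}, which rests on a theorem of J. Mycielski, this holds whenever $A$ is universally measurable and $AA\inv$ is contained in a right Haar null set. Combining this with Theorem \ref{main}, we get the following dichotomy. The case where $A=B$ is a subgroup is the main theorem of \cite{countable}.

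\begin{cor}
Suppose $A$ and $B$ are universally measurable subsets of a Polish group, $B$ is symmetric and $AA\inv\subseteq B$. Then either $A$ has a perfect set of disjoint left translates, or $B^3$ has non-empty interior and $B^4$ is a neighbourhood of $1$.
\end{cor}

The uniformity of the exponent also gives a quantitative form of automatic continuity, in which the map need only be approximately multiplicative.

\begin{cor}\label{approx}
Let $G$ and $H$ be Polish groups, let $d$ be a compatible left-invariant metric on $H$, and let $\eps\geqslant 0$. Suppose $\pi\colon G\to H$ is universally measurable and
$$
d\big(\pi(xy),\pi(x)\pi(y)\big)\leqslant \eps\quad\textrm{for all $x,y\in G$}.
$$
Then $\limsup_{g\to 1}d(\pi(g),1)\leqslant 3\eps$.
\end{cor}

\begin{proof}
Fix $\eta>0$ and cover $H$ by countably many open sets of diameter at most $\eta$. By Theorem \ref{cover}, one of these has a preimage $A$ for which $(A\inv A)^2$ is a neighbourhood of $1$. If $u=x\inv y$ with $x,y\in A$, then
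$$
d(\pi(u),1)=d\big(\pi(x)\pi(u),\pi(x)\big)\leqslant d\big(\pi(x)\pi(u),\pi(xu)\big)+d\big(\pi(y),\pi(x)\big)\leqslant \eps+\eta.
$$
So, for all $u,v\in A\inv A$,
$$
d(\pi(uv),1)\leqslant \eps+d\big(\pi(u)\pi(v),\pi(u)\big)+d(\pi(u),1)\leqslant 3\eps+2\eta.
$$
Letting $\eta\to0$ finishes the proof.
\end{proof}

Every Polish group has a compatible left-invariant metric. So the case $\eps=0$ is Rosendal's theorem \cite{pi} that universally measurable homomorphisms between Polish groups are continuous.

Theorem \ref{sharp} shows that Theorem \ref{main} is optimal, and that the exponents $3$ and $4$ in Theorem \ref{cover} cannot be lowered on the basis of ZFC, provided ZFC is consistent. We have not been able to remove the set theoretical hypothesis from part (2). Medial limits consistently do not exist \cite{larson}, and, by Pettis' Theorem, a set $T$ as in (2) cannot have the Baire property. So removing the hypothesis would in particular require constructing in ZFC a universally measurable set without the Baire property.

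\begin{prob}
Is it consistent with ZFC that every countable cover of a Polish group by universally measurable sets has a member $A$ for which $AA\inv$ is a neighbourhood of $1$?
\end{prob}

It remains to prove Theorem \ref{sharp}. As in Solecki's work \cite{amenable}, the source of the examples is the non-amenability of free groups, which enters here through the first letters of reduced words.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $a_0,a_1,\ldots,b_0,b_1,\ldots$ be free generators of $\Gamma$. We identify elements of $\Gamma$ with reduced words and write $|w|$ for the length of $w$. Put $G=\Gamma^\N$, so that $H=G\times\Z$. Choose elements $d_j\in G$ with
$$
d_j(n)=a_j\quad\textrm{for all $n\geqslant j$}
$$
and such that $\{d_j\del j\geqslant J\}$ is dense in $G$ for every $J$. This is possible because the first $j$ coordinates of $d_j$ are unrestricted. Let $D=\{d_j\del j\in\N\}$. For $x\in G$ and $j\in \N$, set
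$$
I_j(x)=\{n\in \N\del \textrm{the first letter of $x(n)$ is $a_j$ or $a_j\inv$}\}.
$$
For fixed $x$, the sets $I_0(x),I_1(x),\ldots$ are pairwise disjoint. Also, if a word $w$ does not begin with $a_j\inv$, then $a_jw$ begins with $a_j$. Therefore,
\begin{equation}\label{letters}
xy\inv=d_j\quad\Longrightarrow\quad I_j(x)\cup I_j(y)\supseteq \{n\del n\geqslant j\}.
\end{equation}

(1) Let $A$ be the set of all $x\in G$ such that, for every $j$, the last letter of $x(j)$ is $b_n$ for some $n\geqslant j$ with $n\notin I_j(x)$. As this $n$ is determined by $x(j)$, the condition imposed for each $j$ is clopen, and so $A$ is closed. Put $B=A\cup A\inv$. We claim that
\begin{equation}\label{avoid}
D\cap(\{1\}\cup B\cup B^2)=\emptyset.
\end{equation}
Clearly, $d_j\notin\{1\}\cup B$, since $d_j(j)=a_j$. So suppose that $d_j=xy\inv$ with $x,y\in B$. If $x,y\in A$, then $x(j)=a_jy(j)$ and $y(j)$ have the same last letter $b_n$. Thus $n\geqslant j$ and $n\notin I_j(x)\cup I_j(y)$, contradicting (\ref{letters}). Otherwise, note that $I_j(u)=\emptyset$ for $u\in A\inv$, while $I_j(u)$ omits some $n\geqslant j$ for $u\in A$. This again contradicts (\ref{letters}) and proves (\ref{avoid}).

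We next show that $A$ is not right Haar null in $G$. Let $\mu$ be a Borel probability measure on $G$ and put $p(j,n)=\mu(\{x\del n\in I_j(x)\})$. Then $\sum_jp(j,n)\leqslant 1$ for every $n$, and so $\sum_j\liminf_np(j,n)\leqslant 1$ by Fatou's Lemma. We can therefore choose $n_j\geqslant j$ with $\sum_jp(j,n_j)<\infty$. Choose also integers $L_j$ with $\mu(\{x\del |x(j)|\geqslant L_j\})\leqslant 2^{-j}$. By the Borel--Cantelli Lemma, there is $J$ such that
$$
K_0=\{x\in G\del n_j\notin I_j(x)\textrm{ and }|x(j)|<L_j\textrm{ for all $j\geqslant J$}\}
$$
has positive measure. Take $N\geqslant J$ such that $n_j<N$ for all $j<J$, and find words $w_0,\ldots,w_{N-1}$ for which
$$
K=\{x\in K_0\del x(i)=w_i\textrm{ for all $i<N$}\}
$$
still has positive measure. Define $z\in G$ by
$$
z(i)=\begin{cases}w_i\inv b_{n_i}&\textrm{if $i<N$},\\ b_{n_i}^{L_i}&\textrm{if $i\geqslant N$},\end{cases}
$$
and consider $y=xz$ with $x\in K$. For $i<N$, we have $y(i)=b_{n_i}$. For $i\geqslant N$, we have $|x(i)|<L_i$, so $y(i)$ ends with $b_{n_i}$ and begins either with $b_{n_i}$ or with the first letter of $x(i)$. Thus, for every $j$, the last letter of $y(j)$ is $b_{n_j}$ and $I_j(y)\subseteq I_j(x)\setminus\{0,\ldots,N-1\}$. The latter gives $n_j\notin I_j(y)$, by the choice of $N$ if $j<J$ and by the definition of $K_0$ if $j\geqslant J$. Hence $Kz\subseteq A$ and $\mu(Az\inv)>0$, as required.

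Now let
$$
S=\{1_H\}\cup\big(A\times\{1\}\big)\cup\big(A\inv\times\{-1\}\big),
$$
which is closed and symmetric. Any Borel probability measure on $H$ gives positive measure to some $G\times\{l\}$ and hence, by the above, to some set $Az\times\{l\}\subseteq S\cdot(z,l-1)$. So $S$ is not right Haar null and, being symmetric, is not left Haar null either. By (\ref{avoid}), $S^2$ is disjoint from the dense set $D\times\Z$. Finally, three odd integers cannot add up to $0$, so any product of three elements of $S$ that lies in $G\times\{0\}$ has a factor $1_H$. It follows that $S^3\cap(G\times\{0\})\subseteq S^2$, whereby $S^3$ is not a neighbourhood of $1_H$.

(2) Let $\mathfrak m$ be a medial limit and set
$$
P_J=\big\{x\in G\del \mathfrak m(I_j(x))<\tfrac12\textrm{ and }\mathfrak m(I_j(x\inv))<\tfrac12\textrm{ for all $j\geqslant J$}\big\}.
$$
The sets $P_J$ are symmetric, contain $1$ and increase with $J$. They are universally measurable, because the maps $I_j\colon G\to 2^\N$ are continuous. They also cover $G$, since, for each $x$, at most two of the disjoint sets $I_j(x)$ can have $\mathfrak m$-measure at least $1/2$. Moreover, as $\mathfrak m$ gives measure $1$ to cofinite sets, (\ref{letters}) implies that
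\begin{equation}\label{avoid2}
d_j\notin P_J^2\quad\textrm{for all $j\geqslant J$}.
\end{equation}

Let $C_0,C_1,\ldots$ enumerate the sets $\{x\in P_J\del x(J)=w\}$, where $J\in\N$ and $w\in\Gamma$. If $x$ and $y$ lie in one such set, then the $J$th coordinates of $xy\inv$ and $x\inv y$ are trivial, so these elements differ from $d_j$ for all $j\leqslant J$. Together with (\ref{avoid2}), this gives
\begin{equation}\label{avoid3}
D\cap\big(C_kC_k\inv\cup C_k\inv C_k\big)=\emptyset\quad\textrm{for all $k$}.
\end{equation}
We now define
$$
T=\{1_H\}\cup\bigcup_{k\in\N}\Big(\big(C_k\times\{3^k\}\big)\cup\big(C_k\inv\times\{-3^k\}\big)\Big).
$$
Then $T$ is symmetric and universally measurable. As the $C_k$ cover $G$, the translates $(1,l)T$, $l\in\Z$, cover $H$.

An integer $l\neq0$ has only finitely many representations as $\pm3^k$ or $\pm3^k\pm3^{k'}$. So $T^2\cap(G\times\{l\})\subseteq P_J^2\times\{l\}$ for some $J$, and this set has empty interior by (\ref{avoid2}). For $l=0$, we have
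$$
T^2\cap(G\times\{0\})\subseteq \Big(\{1\}\cup\bigcup_k\big(C_kC_k\inv\cup C_k\inv C_k\big)\Big)\times\{0\},
$$
which has empty interior by (\ref{avoid3}). Thus, $T^2$ has empty interior. Since the numbers $\pm3^k$ are odd, we see as in (1) that $T^3\cap(G\times\{0\})\subseteq T^2$, and so $T^3$ is not a neighbourhood of $1_H$.
\end{proof}

\end{document}
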